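# The Interactive Communication Complexity of High Dimensional Correlation Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** One party holds samples of a $d$-dimensional Gaussian vector and another holds the matching samples of a scalar. They must decide whether the correlation vector is zero or has norm at least $\tau$. Sahasranand and Tyagi gave a test using order $d/\tau^2$ bits and asserted that interaction cannot improve on it. We show that the interactive complexity is in fact of order $(\sqrt{dL}+L)/\tau^2$, where $e^{-L}$ is the smaller of the two error probabilities. This holds for every $d$, all error probabilities up to $1/3$, and all $\tau$ bounded away from $1$, with no limit on rounds or samples. When $\tau\to0$ and $L\to\infty$ we also determine the leading constant, jointly in the two errors and for every rate of growth of $d$. The lower bounds come from a fourth order convexity inequality for Gaussian rectangles.

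## I. Introduction

Let $(X_t,Y_t)$, $1\le t\le n$, be independent copies of a Gaussian pair in which $X_t\in\mathbb R^d$ and $Y_t\in\mathbb R$ are standard and $\mathbb E[X_tY_t]=\rho$. Party $\mathcal P_1$ sees the vectors and party $\mathcal P_2$ sees the scalars. Samples and shared randomness are free. How many bits must they exchange to tell $|\rho|\ge\tau$ from $\rho=0$, if they may miss a correlation with probability $\delta$ and report a spurious one with probability $\varepsilon$?

Testing under communication constraints goes back to [2]. Gaussian correlations were studied in [3], [4] for estimation and in [5], [6] for scalar error exponents. The question above was posed by Sahasranand and Tyagi [1]. With $L=\ln(1/\min\{\delta,\varepsilon\})$, they gave a test in which $\mathcal P_1$ sends $O(dL/\tau^2)$ bits. They also stated a lower bound of order $(d/\tau^2)\log(1/\varepsilon)$ for all interactive tests [1, Theorem 5]. That statement is false, and we locate the error in Section VII. Rahmani, Yassaee and Aref [7] had already found that the companion lower bound for estimation is incorrect.

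We know of two valid lower bounds for interactive tests. The data processing inequality of Hadar, Liu, Polyanskiy and Shayevitz [4] gives $\Omega(\log(1/\varepsilon)/\tau^2)$, which does not grow with $d$. The other comes from the vector-in-subspace problem, which reduces to the case $\tau=1$. For that problem Raz [8] gave an $O(\sqrt d)$ protocol, Klartag and Regev [9] proved $\Omega(d^{1/3})$, and Wang [10] recently proved $\Omega(\sqrt d)$ at constant error. Together these give $\Omega(\sqrt d+\log(1/\varepsilon)/\tau^2)$.

Our main result is that the answer is $\Theta((\sqrt{dL}+L)/\tau^2)$ for $\tau$ bounded away from $1$. We also find the exact leading constant for weak correlation and small error. The test is simple. It combines the index-of-the-maximum message of [3], [8], sent by the party holding the scalar, with a chi-square test. Most of our work goes into showing that no interactive protocol does better.

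The lower bound shows that the logarithm of the acceptance probability of a short protocol cannot bend downward quickly as a function of $|\rho|^2$, and that the same holds for rejection. It borrows three ideas. Chakrabarti and Regev [11] compared the measures of one rectangle at three correlations. Moving the base correlation by shared randomness is from [4]. Splitting a large set into pieces with controlled moments is due, in this context, to Girish, Sinha, Tal and Wu [12] and to Wang [10]; the latter also combines it with imaginary Gaussians and tensor partition norms, as we do. The new ingredient is Proposition 7, a differential inequality with a sharp constant that holds for every ratio of communication to dimension.

Section II defines the problem and Section III states the results. The test is analyzed in Section IV. Section V derives the lower bounds from Proposition 7, which is proved in Section VI. Section VII discusses one-way tests and what remains open.

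*Notation.* We write $|\cdot|$ for the Euclidean norm, $\gamma$ for standard Gaussian measure, and $Q$ for the Gaussian tail function. The pairing $\langle\cdot,\cdot\rangle$ of tensors is entrywise and bilinear. The $L^q$ norm of a random variable is $\|\cdot\|_q$. The logarithm $\log$ has base $2$, and the divergence $D(\cdot\|\cdot)$ is in nats. Positive constants $c,C$ may change from line to line and never depend on $n$.

## II. Problem setup

Let $X$ be the $n\times d$ matrix with rows $X_t^\top$ and columns $X_{(1)},\dots,X_{(d)}$, and let $Y=(Y_1,\dots,Y_n)$. Their joint law is $\mathbb P_\rho$, where $|\rho|\le1$. As in [1], the hypotheses are
$$\mathcal H_0:\ |\rho|\ge\tau,\qquad \mathcal H_1:\ \rho=0 .$$
The parties share a random variable $V$ independent of the data and take turns sending messages. Each message is a measurable function of the sender's data, $V$, and the earlier messages. At the end one party decides, using its data, $V$, and the transcript.

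An $(\ell,\delta,\varepsilon,\tau)$-test exchanges at most $\ell$ bits, errs with probability at most $\delta$ for every $\rho$ in $\mathcal H_0$, and errs with probability at most $\varepsilon$ under $\mathcal H_1$.

**Definition 1.** $C_d(\delta,\varepsilon,\tau)$ is the least $\ell$ for which an $(\ell,\delta,\varepsilon,\tau)$-test exists for all large $n$. $C_d^1(\delta,\varepsilon,\tau)$ is the same quantity for a single message from $\mathcal P_1$ to $\mathcal P_2$.

Throughout, $\delta,\varepsilon\in(0,1/3]$, and
$$a=\ln(1/\varepsilon),\qquad b=\ln(1/\delta),\qquad L=\max\{a,b\}.$$

## III. Main results

### A. Upper bound for $C_d(\delta,\varepsilon,\tau)$

**Theorem 1.** *For $d\ge1$ and $\tau\in(0,1]$, let $b'=\ln(3/\delta)$ and*
$$u=\frac1{\tau^2}\Big(\sqrt{a+\sqrt d\,(\sqrt a+\sqrt{b'})+1}+\sqrt{(1-\tau^2)b'}\Big)^2 .$$
*Then $C_d(\delta,\varepsilon,\tau)\le u/\ln2+O(\log u)$.*

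### B. Lower bound for $C_d(\delta,\varepsilon,\tau)$

The order of this bound cannot be improved with any number of rounds.

**Theorem 2.** *For every $\tau_0<1$ there are $c,C>0$ such that, for all $d\ge1$, $\tau\in(0,\tau_0]$ and $\delta,\varepsilon\in(0,1/3]$,*
$$c\,\frac{\sqrt{dL}+L}{\tau^2}\ \le\ C_d(\delta,\varepsilon,\tau)\ \le\ C\,\frac{\sqrt{dL}+L}{\tau^2}.$$

Some restriction on $\tau$ is necessary. For $d=\tau=1$, checking whether three pairs of signs all agree or all disagree gives $\delta=0$ and $\varepsilon=1/4$. At constant error the restriction can be removed with the help of [10], which we use nowhere else in the proofs.

**Corollary 3.** *$C_d(1/3,1/3,\tau)=\Theta(\sqrt d/\tau^2)$ uniformly in $d\ge1$ and $\tau\in(0,1]$.*

### C. The leading constant

For $z,x\ge0$, let $r=r(z,x)$ be the positive root of $xr^2+r=1+z$, and put
$$\mathcal I(z,x)=\tfrac12\big[r-1-\ln r+x(1-r)^2\big]=\tfrac12\int_z^x\big(1-r(z,t)\big)\,dt. \tag{1}$$
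The second form follows from $r(z,z)=1$ and $\partial_xr=-r^2/(1+2xr)$. For $\alpha,\beta\ge0$, let $z_\alpha\ge0$ and $x_{\alpha,\beta}\ge z_\alpha$ be the unique solutions of
$$\mathcal I(z_\alpha,0)=\tfrac12\big(z_\alpha-\ln(1+z_\alpha)\big)=\alpha,\qquad \mathcal I(z_\alpha,x_{\alpha,\beta})=\beta .$$

**Theorem 4.** *Along any sequence of parameters with $\tau\to0$ and $L\to\infty$,*
$$C_d(\delta,\varepsilon,\tau)=\frac{1+o(1)}{\tau^2\ln2}\times
\begin{cases}
\sqrt d\,(\sqrt a+\sqrt b) & \text{if } L/d\to0,\\
d\,x_{\alpha,\beta}/2 & \text{if } (a/d,b/d)\to(\alpha,\beta)\in[0,\infty)^2\setminus\{0\},\\
(\sqrt a+\sqrt b)^2 & \text{if } L/d\to\infty .
\end{cases}$$

Every such sequence has a subsequence in one of the three cases. The joint dependence on $\delta$ and $\varepsilon$ was left open in [1] even for $d=1$. The third case settles it as $\tau\to0$.

## IV. Our scheme and its analysis

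Fix $y_0\ge1$ and a threshold $\theta$, and let $N=\lceil b'/Q(y_0)\rceil$.

1. $\mathcal P_2$ sends the index $J$ of the largest of $Y_1,\dots,Y_N$.
2. $\mathcal P_1$ replies with one bit, declaring $\mathcal H_0$ if $|X_J|^2>\theta$.

Since $Q(y_0)\ge c\,e^{-y_0^2/2}/y_0$, the cost is at most $y_0^2/(2\ln2)+O(1+\log(y_0b'))$. Also $\mathbb P(Y_J<y_0)\le e^{-b'}=\delta/3$. Given $Y$, the vector $X_J$ has law $\mathcal N(\rho Y_J,I-\rho\rho^\top)$. Thus $|X_J|^2$ is distributed as
$$\big(|\rho|Y_J+\sqrt{1-|\rho|^2}\,Z\big)^2+\chi^2_{d-1}, \tag{2}$$
where $Z$ is standard normal and independent of the chi-square variable.

*Proof of Theorem 1.* Take $y_0=\sqrt{2u}$ and $\theta=d+2\sqrt{da}+2a$. By [13, Lemma 1], each of the events $\chi_j^2>j+2\sqrt{jt}+2t$ and $\chi_j^2<j-2\sqrt{jt}$ has probability at most $e^{-t}$. So the error under $\mathcal H_1$ is at most $\varepsilon$.

Under $\mathcal H_0$, with probability at least $1-\delta$ we have $Y_J\ge y_0$, $Z\ge-\sqrt{2b'}$ and $\chi^2_{d-1}\ge d-1-2\sqrt{db'}$. Then (2) is at least $\theta+1$. The cost is as stated because $b'\le u^2$. ∎

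This gives the upper bounds in Theorem 2 and in the first and third cases of Theorem 4.

For the second case, fix $x>x_{\alpha,\beta}$ and choose $z\in(z_\alpha,x)$ with $\mathcal I(z,x)>\beta$. Take $y_0^2=dx/\tau^2$ and $\theta=d(1+z)$. Chernoff's bound makes the error under $\mathcal H_1$ at most $e^{-d\mathcal I(z,0)}$, which is eventually below $\varepsilon$. Under $\mathcal H_0$, put $r=r(z,x)<1$ and $t=(1/r-1)/2$. On $\{Y_J\ge y_0\}$, (2) gives
$$\mathbb P\big(|X_J|^2\le\theta\mid Y\big)\le e^{t\theta}\,r^{(d-1)/2}e^{-dx(1-r)/2}=r^{-1/2}e^{-d\mathcal I(z,x)},$$
which is eventually below $\delta/3$. Letting $x\downarrow x_{\alpha,\beta}$ gives the required bound.

## V. Proof of lower bounds

### A. From a test to a function of one variable

Let $\mathcal A(k)$ be the class of functions
$$p(\rho)=\mathbb E_V\sum_{j\le e^k}\mathbb E_\rho\big[f_{j,V}(X)\,g_{j,V}(Y)\big],$$
where the factors are measurable and take values in $[0,1]$. The *mass* of a product $fg$ is $\mathbb Ef\,\mathbb Eg$. For fixed $V$, the inputs producing a given transcript and decision form a rectangle. Hence the probability of either decision of an $\ell$-bit test belongs to $\mathcal A(k)$ whenever $k\ge\ell\ln2$.

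**Lemma 5.** *Suppose an $(\ell,\delta,\varepsilon,\tau)$-test exists with $\tau<1$. Let $k\ge\ell\ln2$ and $T=\tau^2/(1-\tau)^2$. There is a smooth $[0,1]$-valued function $\psi$ with $\psi(0)\le\varepsilon$ and $\psi(T)\ge1-\delta$ such that, for each $s\in[0,T]$, both*
$$p_s(\rho)=\psi\big(|\sqrt s\,e_d+\rho|^2\big)$$
*and $1-p_s$ belong to $\mathcal A(k)$ on $|\rho|<1$.*

*Proof.* Let $\mathcal P_1$ first apply one shared uniformly random orthogonal matrix to all its samples. The probability $p(\rho)$ of declaring $\mathcal H_0$ is then radial. By Mehler's formula, $p(te_d)$ is an even power series on $|t|<1$. Set $\psi(s)=p((1-\tau)\sqrt s\,e_d)$.

Given $s$, draw shared samples $(X^0,Y^0)$ with correlation $\sqrt{s/T}\,e_d$. Run the test on $\sqrt\tau X^0+\sqrt{1-\tau}X$ and $\sqrt\tau Y^0+\sqrt{1-\tau}Y$. These have correlation $(1-\tau)(\sqrt s\,e_d+\rho)$, so the new protocol declares $\mathcal H_0$ with probability $p_s(\rho)$. ∎

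To keep logarithms finite, put $\phi=(\psi+e^{-L})/(1+2e^{-L})$. Then
$$\phi(0)\le\min\{2\varepsilon,2/5\},\qquad 1-\phi(T)\le\min\{2\delta,2/5\}. \tag{3}$$

### B. Two convexity inequalities

Let $X',Y'$ be fresh independent standard Gaussians of the same shapes as $X,Y$, and let $\mathbb E'$ average over them. Put $\tilde X=X+\mathrm iX'$ and $\tilde Y=Y+\mathrm iY'$. The Hermite tensors are $H_j(Y)=\mathbb E'\tilde Y^{\otimes j}$, and likewise in any dimension. Mehler's formula says that, for every polynomial $P$,
$$P(\partial_\rho)\frac{d\mathbb P_\rho}{d\mathbb P_0}(X,Y)\Big|_{\rho=0}=\mathbb E'P(\tilde X^\top\tilde Y). \tag{4}$$
All derivatives in $\rho$ below are evaluated at $0$.

Suppose a probability measure $\nu\le e^q\gamma$ on $\mathbb R^n$ has mean $v$ and covariance $\Sigma$. Since Gaussians maximize entropy,
$$|v|^2+\operatorname{tr}\Sigma-n-\ln\det\Sigma\le2D(\nu\|\gamma)\le2q. \tag{5}$$
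In particular $|v|^2\le2q$.

**Lemma 6.** *If $p\in\mathcal A(k)$ and $\bar p=p(0)+e^{-L}$, then*
$$\partial_d^2p\ge(\partial_dp)^2/\bar p-2(k+L)\bar p .$$

*Proof.* Consider first one product $fg$ of mass $\mu>0$. Let $v_1,\Sigma_1$ be the mean and covariance of $X_{(d)}$ under the density $f/\mathbb Ef$. Let $v_2,\Sigma_2$ be those of $Y$ under $g/\mathbb Eg$. By (4), $\partial_dp/\mu=\langle v_1,v_2\rangle$ and
$$\begin{aligned}
\partial_d^2p/\mu&=\langle v_1v_1^\top+\Sigma_1-I,\ v_2v_2^\top+\Sigma_2-I\rangle\\
&\ge\langle v_1,v_2\rangle^2-|v_1|^2-|v_2|^2+\operatorname{tr}\Sigma_1\Sigma_2-\operatorname{tr}\Sigma_1-\operatorname{tr}\Sigma_2+n .
\end{aligned}$$
The eigenvalues of $\Sigma_1\Sigma_2$ are positive, so $\operatorname{tr}\Sigma_1\Sigma_2\ge n+\ln\det\Sigma_1\Sigma_2$. By (5),
$$\partial_d^2p\ge(\partial_dp)^2/\mu-2\mu\ln(1/\mu).$$
Now use $\mu\ln(1/\mu)\le(k+L)(\mu+e^{-k-L})$, sum over the products, average over $V$, and apply Cauchy–Schwarz. ∎

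The dimension enters at fourth order. For $\lambda\in\mathbb R$, put
$$m=d-1,\qquad \Delta=\sum_{i\le m}\partial_i^2,\qquad \mathcal D=\Delta+2\lambda\partial_d .$$

**Proposition 7.** *For each $\eta\in(0,1/10]$ there is $M=M(\eta)$ with the following property. Let $k,m\ge M$ and $\kappa=(1+6\eta)k$. Assume that $\lambda=0$ or $k\ge Mm$. Then for $p\in\mathcal A(k)$ and $\bar p\ge p(0)+e^{-\eta k}$,*
$$\mathcal D^2p\ge\Big(1-\frac Mk\Big)\frac{(\mathcal Dp)^2}{\bar p}-8\kappa\,\Delta p-8(1+\eta)\kappa(\lambda^2+\kappa m)\,\bar p .$$

We apply this to $p_s$ and $1-p_s$, assuming also that $\eta k\ge L$. With $\Gamma=2m+4\lambda\sqrt s$, the chain rule gives
$$\Delta p_s=2m\psi',\qquad \mathcal Dp_s=\Gamma\psi',\qquad \mathcal D^2p_s=(\Gamma^2+8m)\psi''+8\lambda^2\psi' .$$
Taking $\bar p$ to be the value at $0$ plus $e^{-L}$, we find that both $y=\ln\phi$ and $y=\ln(1-\phi)$ satisfy
$$(\Gamma^2+8m)y''\ge-\frac Mk\Gamma^2y'^2-8m(y'+\kappa)^2-8\lambda^2(y'+\kappa)-8\eta\kappa(\lambda^2+\kappa m) \tag{6}$$
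on $[0,T]$. Setting $\lambda=0$ and using $(y'+\kappa)^2\le(1+\eta)\kappa^2+(1+1/\eta)y'^2$ gives
$$y''\ge-2\sigma^2-\zeta y'^2,\qquad \sigma=\kappa\sqrt{\frac{1+2\eta}d},\qquad \zeta=\frac Mk+\frac4{\eta d}. \tag{7}$$

**Lemma 8.** *Let $T>0$, $\sigma\ge0$ and $\zeta\in[0,1/2]$ be arbitrary. Let a smooth $\phi:[0,T]\to(0,1)$ satisfy (3). Suppose both $\ln\phi$ and $\ln(1-\phi)$ satisfy $y''\ge-2\sigma^2-\zeta y'^2$. Then $|\phi'|\le\sigma$, $\sigma T\ge1/5$, and*
$$\sqrt a+\sqrt b\le\sqrt{1+\zeta L}\,(4+\sigma T).$$

*Proof.* Add the two inequalities with weights $\phi$ and $1-\phi$. This gives
$$(1-\zeta)\frac{\phi'^2}{\phi(1-\phi)}\le2\sigma^2,$$
and the first two claims follow.

Choose $t_0$ with $\phi(t_0)=1/2$. Let $w=(\phi^\zeta-1)/\zeta$, read as $\ln\phi$ when $\zeta=0$. Then $w''\ge-2\sigma^2$, $w(t_0)\ge-1$ and $|w'(t_0)|\le2\sigma$. Hence $-w(0)\le(1+\sigma t_0)^2$.

On the other hand, (3) and $1-e^{-t}\ge t/(1+t)$ give $-w(0)\ge(a-1)/(1+\zeta L)$. So $\sqrt a\le\sqrt{1+\zeta L}\,(2+\sigma t_0)$. Add the corresponding bound for $1-\phi$ on $[t_0,T]$. ∎

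By Lemma 6, Lemma 8 applies to $t\mapsto\phi(t^2)$ on $[0,\sqrt T]$, with $\sigma^2=k+L$ and $\zeta=0$. Thus
$$\sqrt a+\sqrt b\le4+\sqrt{(k+L)T}\le21\sqrt{(k+L)T}. \tag{8}$$

### C. Proofs of Theorem 2 and Corollary 3

Constants here may depend on $\tau_0$. Take an $(\ell,\delta,\varepsilon,\tau)$-test and put $k_0=\ell\ln2$. Each party's marginal is the same under both hypotheses, so $\ell\ge1$.

We first need a crude bound. A product of mass $\mu$ satisfies
$$\mu^{1/(1-\tau)}\le\mathbb E_{\tau e_d}[fg]\le\sqrt\mu .$$
The upper bound is Cauchy–Schwarz. The lower bound follows, after averaging $f$ over the other columns, from Borell's inequality [14]: $\mathbb E[fg]\ge\|f\|_{1-\tau}\|g\|_{1-\tau}$ for nonnegative functions of $\tau$-correlated Gaussian vectors.

Summing over rectangles with Hölder's inequality gives $2/3\le\sqrt{e^{k_0}\varepsilon}$ and $2/3\le e^{\tau k_0}\delta^{1-\tau}$. Hence $k_0+1\ge(1-\tau)L$.

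Set $\eta=1/10$ and $k=\max\{k_0,10L,4M\}$. By the preceding bounds, $k\le Ck_0$. Since $T\le C\tau^2$, (8) gives $k\ge cL/\tau^2$. This proves the theorem if $d<\max\{L,M+1,160\}$.

Otherwise (7) holds with $\zeta\le1/2$ and $\zeta L\le M+40$. Lemma 8 then gives $\sqrt L\le CkT/\sqrt d$, so $k\ge c\sqrt{dL}/\tau^2$. This completes the proof of Theorem 2. ∎

For Corollary 3, only the lower bound for $\tau>1/2$ remains. Let one party hold a $d$-dimensional subspace of $\mathbb R^{2d}$, and let the other hold a unit vector $w$ that lies in it or is orthogonal to it. Wang [10, Theorem 1.1] shows that deciding which, with shared randomness and error $1/3$, requires $\Omega(\sqrt d)$ bits.

Let the columns of $O$ be an orthonormal basis of the subspace. From shared standard Gaussian vectors $G_t$, the parties form $X_t=O^\top G_t$ and $Y_t=w^\top G_t$. The correlation $O^\top w$ has norm $1$ or $0$. Hence $C_d(1/3,1/3,\tau)\ge c\sqrt d$. ∎

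### D. Proof of the lower bounds in Theorem 4

Let $k=C_d(\delta,\varepsilon,\tau)\ln2$. We have $T\sim\tau^2$, and Theorem 2 gives $k/L\to\infty$. The third case follows at once from (8).

In the other two cases $d\to\infty$. Let $\eta\to0$ so slowly that $k,m\ge M(\eta)$, $\eta k\ge L$ and $\zeta\to0$. In the first case we can also arrange $\zeta L\to0$. Then (7) and Lemma 8 give the claim.

In the second case $k/d\to\infty$, so we can arrange $Md/k\to0$. Then (6) is available for every $\lambda$. Change variable to $x=2\kappa s/d$. Its range is $[0,x_*]$, where $x_*=2\kappa T/d$ is bounded by Theorem 2. Let $z$ be a value of $x$ at which $\phi=1/2$.

For either choice of $y$, put $R=1+y'/\kappa$, with the prime still denoting the derivative in $s$. The bound $|\phi'|\le\sigma$ gives $R(z)=1+o(1)$. At a point where $0\le R\le2+x_*$, choose $\lambda=2\kappa R\sqrt s$ in (6). Then
$$\lambda^2=2\kappa d\,xR^2,\qquad \Gamma=2m+4d\,xR,\qquad y''=\frac{2\kappa^2}{d}\,\partial_xR .$$
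Dividing (6) by $8d\kappa^2(1+2xR)$ yields, uniformly over such points,
$$\partial_x(xR^2+R)=(1+2xR)\,\partial_xR+R^2\ge-o(1).$$

Let $R_+=\max\{R,0\}$. The Lipschitz function $\min\{xR_+^2+R_+,\,2+x_*\}$ therefore has derivative at least $-o(1)$ almost everywhere. It equals $1+z+o(1)$ at $z$. Consequently
$$R\le r(z,x)+o(1)\ \text{ for } x\le z,\qquad R\ge r(z,x)-o(1)\ \text{ for } x\ge z .$$

Integrate $\partial_xy=(d/2)(R-1)$ over $[0,z]$ for $y=\ln\phi$, and over $[z,x_*]$ for $y=\ln(1-\phi)$. By (1) and (3),
$$\alpha\le\mathcal I(z,0)+o(1),\qquad \beta\le\mathcal I(z,x_*)+o(1).$$
Any limit point $(\bar z,\bar x)$ of $(z,x_*)$ thus has $\bar x\ge\bar z\ge z_\alpha$. Since $r$ increases in its first argument, $\beta\le\mathcal I(\bar z,\bar x)\le\mathcal I(z_\alpha,\bar x)$. So $\bar x\ge x_{\alpha,\beta}$. As $k\tau^2\sim dx_*/2$, the proof is complete. ∎

## VI. Proof of the fourth order inequality

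We split each factor $g$ into regular pieces, prove the inequality for one piece and almost all $X$, and then sum. In this section constants may depend on $\eta$, and $k,m$ are large in terms of $\eta$.

### A. Moments of Gaussian polynomials

Let $B$ be a tensor of order $j$ and $\mathcal J$ a partition of its $j$ positions. Let $\|B\|_{\mathcal J}$ be the supremum of the pairing of $B$ with a product of unit tensors, one for each block. Merging blocks cannot decrease this norm.

Write $|B|_r$ for the maximum over partitions with $r$ blocks. Thus $|B|_1$ is the Frobenius norm, and for a matrix $|B|_2$ is the operator norm. We use Latała's inequality [15], in the form given by [16, Theorem 1.3]. For a standard Gaussian vector $G$, $j\le4$ and $q\ge2$,
$$\|\langle B,H_j(G)\rangle\|_q\le C\sum_{\mathcal J}q^{|\mathcal J|/2}\|B\|_{\mathcal J}. \tag{9}$$

For $\theta\in\mathbb R^d$, define
$$\tilde W=\sum_{i\le m}\tilde X_{(i)}\tilde X_{(i)}^\top,\quad W=\mathbb E'\tilde W,\quad U_\theta=\mathbb E'[\tilde X\theta\otimes\tilde W],\quad W_2=\mathbb E'[\tilde W\otimes\tilde W].$$
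For unit $\theta$, (9) gives
$$\begin{aligned}
\|\langle B,W\rangle\|_k&\le C\big(\sqrt{km}\,|B|_1+k|B|_2\big),\\
\|\langle B,U_\theta\rangle\|_k&\le C\big(\sqrt{km}\,|B|_1+k\sqrt m\,|B|_2+k^{3/2}|B|_3\big),\\
\|\langle B,W_2\rangle\|_k&\le C\big((m\sqrt k+k\sqrt m)|B|_1+km\|B\|_{12|34}+k^{3/2}\sqrt m\,|B|_3+k^2|B|_4\big).
\end{aligned}\tag{10}$$
Indeed, each polynomial pairs a Hermite tensor of $X$ with the Kronecker product of $B$ and $J$. Here $J$ is $I_m$, $\theta\otimes I_m$ or $I_m\otimes I_m$. Summing over the sample indices first bounds the $\mathcal J$-norm of this product by $\|B\|_{\mathcal J}$ times the $\mathcal J$-norm of the entrywise absolute value of $J$. By Cauchy–Schwarz, the latter is at most $m^{t/2}$, where $t$ counts the factors $I_m$ with both positions in one block.

We also need a change of measure. If $\nu\le e^q\gamma$ is a probability measure, $q\ge2$ and $|u|^2\le2q$, then
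$$\mathbb E_\nu|P(Y-u)|\le e^4\|P\|_{L^q(\gamma)}. \tag{11}$$
This holds because a Gaussian shift and Cauchy–Schwarz give $\mathbb E_\nu|P(Y-u)|^{q/2}\le e^{q+|u|^2/2}\|P\|_{L^q(\gamma)}^{q/2}$.

### B. Regular measures

All measures in this subsection are probability measures.

**Lemma 9.** *Let $\Phi\in L^2(\nu)$ be a random vector and let $\varphi\ge0$ be smooth and convex. Suppose $\varphi(\mathbb E_{\nu'}\Phi)\le(q+t)/2$ whenever $\nu'\le e^t\nu$. Then there is $\nu_*\le e^q\nu$ such that every $\nu'\le e^t\nu_*$ satisfies*
$$\varphi(z')-\varphi(z_*)-\langle\nabla\varphi(z_*),z'-z_*\rangle\le1+t,$$
*where $z'=\mathbb E_{\nu'}\Phi$ and $z_*=\mathbb E_{\nu_*}\Phi$.*

*Proof.* Over $0\le g\le1$, maximize
$$\ln\mathbb E_\nu g+\varphi\big(\mathbb E_\nu[g\Phi]/\mathbb E_\nu g\big).$$
This is nonnegative at $g=1$ and negative when $\mathbb E_\nu g<e^{-q}$. Weak compactness in $L^2(\nu)$ gives a maximizer $g_*$. Put $\nu_*=g_*\nu/\mathbb E_\nu g_*$.

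Let $g'=d\nu'/d\nu_*$. Comparing with $e^{-t}g'g_*$ gives $\varphi(z')-\varphi(z_*)\le t$. Comparing with $(1-sg')g_*$ and letting $s\downarrow0$ gives $-\langle\nabla\varphi(z_*),z'-z_*\rangle\le1$. Add the two inequalities. ∎

**Lemma 10.** *There is $C_0=C_0(\eta)$ such that every $\nu\le e^{3k}\gamma$ admits $\nu_*\le e^{\eta k}\nu$ with the following property. If $v$ is the mean of $\nu_*$, then for all unit $w$ and all symmetric $B$ with $|B|_1=1$,*
$$\mathbb E_{\nu_*}\langle w,Y-v\rangle^4\le C_0,\qquad \operatorname{Var}_{\nu_*}\big((Y-v)^\top B(Y-v)\big)\le C_0\sqrt k. \tag{12}$$

We call a measure *regular* if it is at most $e^{4k}\gamma$ and satisfies (12).

*Proof.* We apply Lemma 9 twice. First take $\Phi=Y$ and $\varphi(z)=\eta|z|^2/24$. By (5), the hypothesis holds with $q=\eta k/2$. We obtain $\nu_1\le e^{\eta k/2}\nu$, with mean $v_1$ satisfying $|v_1|^2\le8k$. Writing $Y^\circ=Y-v_1$, we have
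$$|\mathbb E_{\nu'}Y^\circ|^2\le C(1+t)\qquad\text{whenever }\nu'\le e^t\nu_1. \tag{13}$$
Conditioning on half-spaces shows that linear forms in $Y^\circ$ have Gaussian tails. Hence $\mathbb E_{\nu_1}e^{\langle w,Y^\circ\rangle}\le e^{C|w|^2}$ for all $w$.

We claim that also
$$|\mathbb E_{\nu'}H_2(Y^\circ)|_1\le C(\sqrt k+t)\qquad\text{whenever }\nu'\le e^t\nu_1. \tag{14}$$
Test against a symmetric $B$ with $|B|_1=1$. Write $B=B_1+B_2$, where $B_1$ carries the eigenvalues of modulus above $k^{-1/2}$. For $B_2$, use (11) and (9) with $q=4k+t$.

The matrix $B_+=(B_1^2)^{1/2}$ has operator norm at most $1$ and trace at most $\sqrt k$. Average the bound on $\mathbb E_{\nu_1}e^{\langle w,Y^\circ\rangle}$ over $w\sim\mathcal N(0,2cB_+)$. For small $c$ this gives $\mathbb E_{\nu_1}\exp(c\,Y^{\circ\top}B_+Y^\circ)\le e^{\sqrt k}$. Jensen's inequality now gives $c\,\mathbb E_{\nu'}Y^{\circ\top}B_+Y^\circ\le\sqrt k+t$. This controls $B_1$ and proves (14).

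Next apply Lemma 9 to $\nu_1$ with
$$\Phi=(Y^\circ,H_2(Y^\circ)),\qquad \varphi(z,Z)=c\Big(|z|^2+\sqrt{k+|Z|_1^2}\Big).$$
By (13) and (14), the hypothesis holds with $q=\sqrt k$ if $c$ is small. We obtain $\nu_*\le e^{\sqrt k}\nu_1\le e^{\eta k}\nu$. The same two bounds give $|z_*|^2+|Z_*|_1\le C\sqrt k$.

Within distance $k^{1/4}$ of $Z_*$, the Hessian of $\sqrt{k+|Z|_1^2}$ is at least $c/\sqrt k$ times the identity. By convexity, its excess over the tangent at $Z_*$ is at least $c\,k^{-1/4}|Z-Z_*|_1$ beyond that distance. So the conclusion of Lemma 9 gives
$$|z'-z_*|^2\le C(1+t),\qquad |Z'-Z_*|_1\le Ck^{1/4}(1+t).$$
Conditioning on tail events yields the first bound in (12), and also $\operatorname{Var}_{\nu_*}(Y^{\circ\top}BY^\circ)\le C\sqrt k$. Recentering at $v=v_1+z_*$ changes the quadratic form by an affine function of variance at most $C|z_*|^2\le C\sqrt k$. ∎

**Lemma 11.** *Let $\nu$ be regular, with mean $v$, covariance $I+A$, and third and fourth cumulant tensors $K_3,K_4$. Then $|v|^2\le8k$ and*
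$$\begin{gathered}
|A|_2\le C,\quad |A|_1\le C\sqrt k,\qquad |K_3|_3\le C,\quad |K_3|_2\le Ck^{1/4},\quad |K_3|_1\le Ck^{3/4},\\
|K_4|_4\le C,\qquad |K_4|_3\le\|K_4\|_{12|34}\le C\sqrt k,\qquad |K_4|_1\le Ck .
\end{gathered}$$

*Proof.* The bound on $v$ is (5). Put $Y^\circ=Y-v$ and $\Sigma=I+A$. For symmetric $B,B'$,
$$\begin{aligned}
\langle K_3,w\otimes B\rangle&=\operatorname{Cov}(\langle w,Y^\circ\rangle,\ Y^{\circ\top}BY^\circ),\\
\langle K_4,B\otimes B'\rangle&=\operatorname{Cov}(Y^{\circ\top}BY^\circ,\ Y^{\circ\top}B'Y^\circ)-2\operatorname{tr}(B\Sigma B'\Sigma).
\end{aligned}$$
With (12) and Hölder's inequality, this gives all the bounds except the Frobenius ones.

For those, pair $\mathbb E_\nu H_j(Y^\circ)$, $j=2,3,4$, with $A,K_3,K_4$ respectively. The results are $|A|_1^2$, $|K_3|_1^2$ and $|K_4|_1^2+3\langle K_4,A\otimes A\rangle$. By (11) and (9) with $q=4k$, we obtain in turn
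$$|A|_1^2\le C(\sqrt k|A|_1+k),\quad |K_3|_1^2\le C(\sqrt k|K_3|_1+k^{3/2}),\quad |K_4|_1^2\le C(k|K_4|_1+k^2).$$
Solving these inequalities completes the proof. ∎

### C. One regular piece

Fix a regular $\nu$. For each $X$, let $\Lambda(\rho)$ be the average of $(d\mathbb P_\rho/d\mathbb P_0)(X,Y)$ over $Y\sim\nu$.

**Lemma 12.** *For large enough $M$, let $k,m,\lambda,\kappa$ be as in Proposition 7, and suppose $\nu\le e^q\gamma$. Outside a set of $X$ of Gaussian measure at most $e^{q-(1+4\eta)k}+e^{-3k}$,*
$$\mathcal D^2\Lambda\ge\Big(1-\frac M{2k}\Big)(\mathcal D\Lambda)^2-8\kappa\,\Delta\Lambda-(8+4\eta)\kappa(\lambda^2+\kappa m).$$

*Proof.* We begin with an exact identity. Put
$$S=(X_{(1)}^\top v,\dots,X_{(m)}^\top v,\lambda)\in\mathbb R^d,\qquad \tilde h=\tilde Wv+\lambda\tilde X_{(d)},\qquad h=\mathbb E'\tilde h=XS-mv .$$
By (4),
$$\Delta\Lambda=\langle W,vv^\top+A\rangle=|S|^2-\lambda^2-m|v|^2+\langle A,W\rangle. \tag{15}$$

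Also by (4), $\mathcal D\Lambda$ and $\mathcal D^2\Lambda$ are the first two moments of $\tilde Y^\top\tilde W\tilde Y+2\lambda\tilde X_{(d)}^\top\tilde Y$ given $X$. The cumulants of $\tilde Y$ are $v,A,K_3,K_4$. Averaging the square over $\tilde Y$ alone therefore gives
$$\big(\langle\tilde W,vv^\top+A\rangle+2\lambda\tilde X_{(d)}^\top v\big)^2+4\tilde h^\top A\tilde h+4\langle K_3,\tilde h\otimes\tilde W\rangle+\langle B_4,\tilde W\otimes\tilde W\rangle,$$
where $(B_4)_{rstu}=(K_4)_{rstu}+2A_{st}A_{ru}$. To average over $X'$, use Wick's formula
$$(W_2)_{rstu}=W_{rs}W_{tu}-I_{rt}W_{su}-I_{ru}W_{st}-I_{st}W_{ru}-I_{su}W_{rt}-m(I_{rt}I_{su}+I_{ru}I_{st}).$$
The result is
$$\mathcal D^2\Lambda-(\mathcal D\Lambda)^2=2m|v|^4-4|v|^2|S|^2+4R_1-R_2+4R_3+R_4, \tag{16}$$
with
$$\begin{aligned}
R_1&=h^\top Ah-|S|^2\operatorname{tr}A,\\
R_2&=16v^\top AWv+4\langle A^2,W\rangle+4|v|^2\langle A,W\rangle+8m\,v^\top Av+2m|A|_1^2,\\
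R_3&=\mathbb E'\langle K_3,\tilde h\otimes\tilde W\rangle=\langle K_3,U_S\rangle-(m+2)\langle K_3,v\otimes W\rangle,\\
R_4&=\langle B_4,W_2\rangle .
\end{aligned}$$
The second form of $R_3$ follows by Gaussian integration by parts in $X'$.

A random variable exceeds $e^4$ times its $L^k$ norm with probability at most $e^{-4k}$. We use this a bounded number of times, which accounts for the term $e^{-3k}$ in the statement. The tensor $B_4$ obeys the upper bounds listed for $K_4$ in Lemma 11. So (10) lets us assume
$$|\langle A,W\rangle|\le Ck\sqrt m,\qquad |R_2|+|R_4|\le C(k^2\sqrt m+k^{3/2}m). \tag{17}$$

The sharp constant comes from the lower tail of $R_1$. Let $P$ be an orthogonal projection and $\xi\sim\mathcal N(0,P)$. Let $\Sigma_P$ be the compression of $I+A$ to the range of $P$. A Gaussian integral gives
$$\mathbb E\exp\big(-\tfrac12(\xi^\top A\xi-\operatorname{tr}PA)\big)=\exp D\big(\mathcal N(0,\Sigma_P)\,\|\,\gamma\big)\le e^{q-|v|^2/2},$$
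where the inequality uses data processing and (5). With $k_1=(1+5\eta)k$, Markov's inequality yields
$$\mathbb P\big(\xi^\top A\xi-\operatorname{tr}PA<|v|^2-2k_1\big)\le e^{q-k_1}. \tag{18}$$

Put $\mathcal E=k|S|^2+k^2m$. We claim that, outside the allowed set,
$$\mathcal D^2\Lambda\ge\Big(1-\frac M{2k}\Big)(\mathcal D\Lambda)^2+2m|v|^4-8k_1|S|^2-\eta\mathcal E. \tag{19}$$
We choose a large $M_1=M_1(\eta)\ge2$ in the first case below, and then a large $M\ge M_1$.

*Case 1: $k\ge M_1m$.* Let $\Xi=X^\top AX-(\operatorname{tr}A)I_d$, so that
$$R_1=S^\top\Xi S-2m\,S^\top X^\top Av+m^2v^\top Av .$$
The unit sphere of $\mathbb R^d$ has a $1/4$-net of size $9^d\le9^k$. A maximum over this net costs only a constant factor in $L^k$. Hence (9), (10) and Lemma 11 let us assume
$$|\Xi|_2+|X^\top Av|\le Ck,\qquad \sup_{|\theta|=1}|\langle K_3,U_\theta\rangle|\le C(k^{5/4}\sqrt m+k^{3/2}),$$
as well as $|\langle K_3,v\otimes W\rangle|\le Ck^{7/4}$. These constants do not depend on $M_1$.

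Next take a net of the sphere whose mesh is a small constant depending on $\eta$. It has at most $e^{\eta k}$ points if $M_1$ is large. Apply (18) with $P=I$ and $\xi=X\theta$ at each point $\theta$ of the net. Using $|\Xi|_2\le Ck$ between net points, we get, except with probability $e^{q-(1+4\eta)k}$,
$$S^\top\Xi S\ge(|v|^2-2k_1-\eta k/16)|S|^2 .$$
Since $k^{3/2}\sqrt m\,|S|\le\mathcal E$, it follows that
$$4R_1\ge4(|v|^2-2k_1)|S|^2-\big(\eta/4+C\sqrt{m/k}\big)\mathcal E,\qquad |R_3|\le C(k^{-1/4}+m^{-1/2})\mathcal E .$$
Together with (16) and (17), this gives (19).

*Case 2: $k<M_1m$.* Now $\lambda=0$, so $\mathcal D=\Delta$ and $R_3=\langle B,W_2\rangle$ with $B=v\otimes K_3$. Constants may depend on $M_1$. By Lemma 11,
$$|B|_1\le Ck^{5/4},\qquad \|B\|_{12|34}+|B|_3\le Ck^{3/4},\qquad |B|_4\le C\sqrt k .$$
So (10) lets us assume $|R_3|\le Ck^{7/4}m$.

Write $v=|v|\hat v$ with $\hat v$ a unit vector. Put
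$$P=I-\hat v\hat v^\top,\quad x=(X_{(i)}^\top\hat v)_{i\le m},\quad w=|x|^2-m,\quad \xi=|x|^{-1}\sum_{i\le m}x_iPX_{(i)} .$$
Since $PX$ is independent of $x$, we have $\xi\sim\mathcal N(0,P)$. Moreover $|S|=|v||x|$ and $h=|v|(w\hat v+|x|\xi)$. Therefore
$$R_1=|S|^2(\xi^\top A\xi-\operatorname{tr}PA)+|v|^2\big[(w^2-|x|^2)\,\hat v^\top A\hat v+2w|x|\,\hat v^\top A\xi\big].$$
Apply (18) to the first term. For the second, we may assume $|w|\le C\sqrt{km}$, $|x|^2\le Cm$ and $|\hat v^\top A\xi|\le C\sqrt k$. By (15), $|v|^2w=\Delta\Lambda-\langle A,W\rangle$. So the second term has modulus at most
$$C\big(\sqrt{km}\,|\Delta\Lambda|+k^{3/2}m\big)\le\frac\eta8k^2m+\frac Ck(\Delta\Lambda)^2 .$$
Again (16) and (17) give (19).

To finish, use $8k_1+\eta k\le8\kappa$ in (19) and substitute for $|S|^2$ from (15). The lemma follows from
$$2m|v|^4-8\kappa m|v|^2\ge-8\kappa^2m,\qquad 8\kappa|\langle A,W\rangle|+\eta k^2m\le4\eta\kappa^2m .$$
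∎

### D. Summing the pieces

It suffices to prove Proposition 7 for fixed $V$. The general case follows by taking $\bar p_V=p_V(0)+\bar p-p(0)$, averaging, and using Cauchy–Schwarz. So let $p(\rho)=\sum_{j\le e^k}\mathbb E_\rho[f_jg_j]$.

Decompose each $g_j$ greedily. While the remainder $g$ has $\mathbb Eg>\max\{e^{-3k},e^{-\eta k}\mathbb Eg_j\}$, apply Lemma 10 to $g\gamma/\mathbb Eg$ and remove the piece
$$e^{-\eta k}(\mathbb Eg)\,\frac{d\nu_*}{d\gamma}\le g .$$
Each piece has expectation at least $e^{-2\eta k}\mathbb Eg_j$. Hence there are at most $e^{(1+2\eta)k}$ pieces in all.

A piece of expectation $e^{-q}$ normalizes to a regular measure that is at most $e^q\gamma$. For each piece, split $f_j$ according to whether $X$ is in the exceptional set of Lemma 12. Write $p=p_{\rm g}+p_{\rm e}$, where $p_{\rm e}$ collects these exceptional products and the remainders. It consists of at most $e^{2k}$ products, of total mass at most
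$$2e^{-2\eta k}+e^{-2k}+e^{-\eta k}p(0)\le3e^{-\eta k}\bar p .$$

Integrating Lemma 12, summing, and using Cauchy–Schwarz with $p_{\rm g}(0)\le\bar p$ gives
$$\mathcal D^2p_{\rm g}\ge\Big(1-\frac M{2k}\Big)\frac{(\mathcal Dp_{\rm g})^2}{\bar p}-8\kappa\,\Delta p_{\rm g}-(8+4\eta)\kappa(\lambda^2+\kappa m)\bar p. \tag{20}$$

It remains to control $p_{\rm e}$. Apply one of $\partial_d,\partial_d^2,\Delta,\Delta\partial_d,\Delta^2$ to $\mathbb E_\rho[fg]$, where $fg$ has mass $\mu$. By (4), the result is $\langle\mathbb E[fP],\mathbb E[gH_j(Y)]\rangle$, where $j$ is the order of the derivative and $P$ is respectively
$$X_{(d)},\quad H_2(X_{(d)}),\quad W,\quad U_{e_d},\quad W_2 .$$
Let $\omega$ be respectively $1,1,\sqrt m,\sqrt m,m$. Hölder's inequality with (9) and (10) bounds the two Frobenius norms. Their product is at most
$$C\omega k^4\mu^{1-1/k}\le C\omega k^4(\mu+e^{-4k}).$$
Summing, the corresponding derivative of $p_{\rm e}$ has modulus at most $C\omega k^4e^{-\eta k}\bar p\le\omega\bar p/k$.

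Finally,
$$(\mathcal Dp_{\rm g})^2\ge(1-1/k)(\mathcal Dp)^2-k(\mathcal Dp_{\rm e})^2 .$$
We may therefore replace $p_{\rm g}$ by $p$ and $M/2k$ by $M/k$ in (20), at a cost of $C(m+\lambda^2)\bar p$. For large $k$ this is at most $4\eta\kappa(\lambda^2+\kappa m)\bar p$. Proposition 7 follows. ∎

## VII. Extensions and discussion

The interactive lower bound of [1] rests on its Lemma 6, which bounds the relevant divergence by $\ell\max_i\rho_i^2$. This is applied to one fixed $\rho$ with all entries $\tau/\sqrt d$. For a known $\rho$, however, $\mathcal P_1$ can project onto $\rho$, and then $O(1/\tau^2)$ bits suffice at constant error. So that lemma fails when $Y_t$ is a scalar. Any dependence on $d$ must come from the direction of $\rho$ being unknown.

For a single message $\Pi$ from $\mathcal P_1$, the inequality stated in [1, Theorem 5] is correct, by a standard averaging argument (compare [7]). The columns of $X$ are independent, so some $i$ has $I(\Pi;X_{(i)}\mid V)\le\ell/d$ bits. Under $\rho=\tau e_i$, the Gaussian strong data processing inequality [4] gives $I(\Pi;Y\mid V)\le\tau^2\ell/d$. This is the divergence between the laws of $(V,\Pi,Y)$ under $\tau e_i$ and under $0$. Processing down to the decision yields
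$$C_d^1(\delta,\varepsilon,\tau)\ge\frac d{\tau^2}\Big((1-\delta)\log\frac1\varepsilon-1\Big).$$
At constant error, letting $\mathcal P_2$ speak therefore saves a factor of order $\sqrt d$. In the limits of Theorem 4, further rounds do not improve even the leading constant.

Two questions remain. We have not determined the dependence on $\delta$ and $\varepsilon$ uniformly as $\tau\to1$, where the shift in Lemma 5 degenerates. Nor have we found the leading constant when $\tau$ is fixed, or when both error probabilities are fixed.

## References

[1] K. R. Sahasranand and H. Tyagi, "Communication complexity of distributed high dimensional correlation testing," *IEEE Trans. Inf. Theory*, vol. 67, no. 9, pp. 6082–6095, 2021. Statement numbers refer to arXiv:2005.10571, May 2020.

[2] R. Ahlswede and I. Csiszár, "Hypothesis testing with communication constraints," *IEEE Trans. Inf. Theory*, vol. 32, no. 4, pp. 533–542, 1986.

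[3] U. Hadar and O. Shayevitz, "Distributed estimation of Gaussian correlations," *IEEE Trans. Inf. Theory*, vol. 65, no. 9, pp. 5323–5338, 2019.

[4] U. Hadar, J. Liu, Y. Polyanskiy, and O. Shayevitz, "Communication complexity of estimating correlations," in *Proc. STOC*, 2019, pp. 792–803.

[5] U. Hadar, J. Liu, Y. Polyanskiy, and O. Shayevitz, "Error exponents in distributed hypothesis testing of correlations," in *Proc. ISIT*, 2019, pp. 2674–2678.

[6] Y. Kochman and L. Wang, "On the communication exponent of distributed testing for Gaussian correlations," in *Proc. 2020 IEEE Information Theory Workshop*.

[7] M. R. Rahmani, M. H. Yassaee, and M. R. Aref, "Fundamental limits of distributed covariance matrix estimation via a conditional strong data processing inequality," arXiv:2507.16953, 2025.

[8] R. Raz, "Exponential separation of quantum and classical communication complexity," in *Proc. STOC*, 1999.

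[9] B. Klartag and O. Regev, "Quantum one-way communication is exponentially stronger than classical communication," arXiv:1009.3640, 2010.

[10] C. Wang, "Tight bounds on the randomized communication complexity of Vector-in-Subspace," arXiv:2610.30052, 2026.

[11] A. Chakrabarti and O. Regev, "An optimal lower bound on the communication complexity of Gap-Hamming-Distance," *SIAM J. Comput.*, vol. 41, 2012.

[12] U. Girish, M. Sinha, A. Tal, and K. Wu, "Fourier growth of communication protocols for XOR functions," in *Proc. FOCS*, 2023; arXiv:2307.13926.

[13] B. Laurent and P. Massart, "Adaptive estimation of a quadratic functional by model selection," *Ann. Statist.*, vol. 28, pp. 1302–1338, 2000.

[14] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, vol. 180, pp. 225–234, 1982.

[15] R. Latała, "Estimates of moments and tails of Gaussian chaoses," *Ann. Probab.*, vol. 34, pp. 2315–2331, 2006.

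[16] R. Adamczak and P. Wolff, "Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order," *Probab. Theory Related Fields*, vol. 162, 2015; arXiv:1304.1826.
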